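\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{reptheorem}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem~\ref{#1}.}]\itshape}
{\end{trivlist}}
\newenvironment{repcorollary}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries Corollary~\ref{#1}.}]\itshape}
{\end{trivlist}}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\s{\mathfrak{s}}
\def\CFK{\mathit{CFK}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\tHFK}{\underline{\widehat{\mathit{HFK}}}}
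\newcommand{\mh}{h_{\min}}
\newcommand{\gr}{\operatorname{gr}}
\numberwithin{equation}{section}

\title{Cosmetic crossings and cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the cosmetic crossing conjecture for all cable knots, with no hypothesis on the companion and for generalized crossing changes of every order. More generally, we prove it for every knot whose minimum-height invariant, in the sense of Hom and Park, is different from two. We also prove it for all satellites by $1$-bridge braids. A cosmetic crossing change induces a grading-preserving self-map of the knot Floer complex. We show that this map is invertible unless the complex has a $1\times1$ box summand, and that invertibility forces the oriented resolution of the crossing to be a split link.
\end{abstract}

\maketitle

\section{Introduction}

A crossing change is the most basic way to modify a knot, but it is not known exactly when it changes the knot type. Let $K\subset S^3$ be an oriented knot. A \emph{crossing disk} for $K$ is an embedded disk $D$ whose interior meets $K$ transversely in two points of opposite sign. Its boundary $c$ is a \emph{crossing circle}. For an integer $n$, surgery on $c$ with coefficient $-1/n$ inserts $n$ full twists into the two strands and produces a knot
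\[
        K_n\subset S^3 .
\]
Passing from $K=K_0$ to $K_n$ is a \emph{generalized crossing change} of order $|n|$, and order one gives the usual crossing change. We call $c$ \emph{nugatory} if it bounds a disk in $S^3\smallsetminus K$, in which case every $K_n$ is isotopic to $K$. The \emph{cosmetic crossing conjecture} asserts the converse. The case of order one is due to X.-S.~Lin and is Problem~1.58 in Kirby's list~\cite{Kirby}.

\begin{conjecture}\label{conj:cosmetic}
Let $c$ be a crossing circle for a knot $K$. Suppose that $K_n$ is isotopic to $K$ for some $n\neq0$. Then $c$ is nugatory.
\end{conjecture}

The conjecture is known for the unknot~\cite{ST}, for two-bridge knots~\cite{Torisu}, and for fibered knots~\cite{Kalfagianni}. In order one, it is known for genus one knots with nontrivial Alexander polynomial~\cite{BFKP,Ito}. Wang~\cite{Wang} proved it whenever the oriented resolution of the crossing is a split link. Recently, following work of Lidman--Moore~\cite{LM} and Boninger~\cite{Boninger}, Lee~\cite{Lee} proved it for all knots whose double branched cover is an L-space, and hence for all alternating knots.

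Less is known for satellites. Balm and Kalfagianni~\cite{BK} treated certain satellites of winding number zero. Balm~\cite{Balm} treated prime satellites whose pattern is a non-satellite knot satisfying the conjecture, but only for crossing changes of order at least six. Her theorem applies to cable knots and leaves open the small orders, including the case in Lin's original question.

In this article, we settle the conjecture for cable knots. Let $J_{p,q}$ denote the $(p,q)$-cable of a knot $J$, with longitudinal winding number $p$.

\begin{theorem}\label{thm:cable}
Let $J$ be a knot, and let $p>1$. Then Conjecture~\ref{conj:cosmetic} holds for $J_{p,q}$.
\end{theorem}

No condition is placed on $J$, on $q$, or on the position of the crossing disk relative to the companion torus. For example, let $J$ be any non-fibered knot. Then $J_{2,1}$ is not fibered and has genus at least two. Its double branched cover is $+1$-surgery on the connected sum of $J$ with its reverse, and this is not an L-space because L-space knots are prime~\cite{Krcatovich}. So none of the results above rules out a cosmetic crossing change of order one on $J_{2,1}$.

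Together with Torisu's reduction to prime knots~\cite{Torisu}, Theorem~\ref{thm:cable} removes from the problem all knots whose outermost JSJ piece is Seifert fibered:

\begin{corollary}\label{cor:JSJ}
If Conjecture~\ref{conj:cosmetic} fails in order one, then it fails for a prime knot whose exterior has a hyperbolic outermost JSJ piece.
\end{corollary}

The proof uses the \emph{minimum-height invariant} $\mh(K)$, which Hom and Park~\cite{HP} introduced to study ribbon concordance. It is the least height of a homologically inessential component of the immersed multicurve of $K$, and it is zero if there is no such component; see Section~\ref{sec:boxes}. Hom and Park showed that cabling stretches these components, so that a cable never has $\mh=2$. They also showed that, in a composite fibered knot, a horizontal and a vertical arrow of length one combine to form a $1\times1$ box, which has height two. We show that a cosmetic crossing change with non-split resolution produces a box in a similar way. This gives the following criterion:

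\begin{theorem}\label{thm:mh}
Suppose that $K$ is a knot with $\mh(K)\neq2$. Then Conjecture~\ref{conj:cosmetic} holds for $K$.
\end{theorem}

The same method applies to some satellites that are not cables:

\begin{corollary}\label{cor:braid}
Let $J$ be a knot, and let $P$ be a $1$-bridge braid pattern with winding number $p>1$. Then Conjecture~\ref{conj:cosmetic} holds for $P(J)$.
\end{corollary}

All of these results come from a statement about the knot Floer complex alone. Let $L$ be the \emph{oriented resolution} of the crossing, that is, the two-component link obtained by band surgery on $K$ along an arc in $D$.

\begin{theorem}\label{thm:split}
Let $K$ be a knot such that $\CFK(K)$ has no box summand. Suppose that, for some $n\neq0$, there is a grading-preserving homotopy equivalence
\[
        \CFK(K_n)\simeq\CFK(K).
\]
Then $L$ is split.
\end{theorem}

Here is the idea of the proof. The trace of the surgery on $c$ induces a grading-preserving map $\CFK(K)\to\CFK(K_n)$, which our hypothesis turns into a self-map. The kernel of this map on the minus version of knot Floer homology is annihilated by $U$. This is a form of the relation behind the torsion-order bounds of Alishahi--Eftekhary~\cite{AE} and Juh\'asz--Miller--Zemke~\cite{JMZ}. The main new step, Proposition~\ref{prop:selfmap}, shows that such a self-map is invertible unless there is a box. Invertibility then forces a twisted knot Floer group to vanish, and a theorem of Ni~\cite{Ni} implies that $L$ is split. Twisted coefficients were used to detect split links in~\cite{LS,Wang-split}.

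Many knots do have $\mh=2$, for instance the figure-eight knot, so our results do not settle Conjecture~\ref{conj:cosmetic} in general. A natural next case is the following.

\begin{question}
Does Conjecture~\ref{conj:cosmetic} hold for every satellite knot whose pattern is a closed braid on at least two strands?
\end{question}

\subsection*{Notation and conventions}
We write $\F=\Z/2\Z$. The knot Floer complex $\CFK(K)$ of~\cite{OS-knots,Rasmussen} is a finitely generated free complex over $\F[U,V]$, where $U$ and $V$ record the basepoints $w$ and $z$. It has a bigrading $(\gr_U,\gr_V)$ in which $U$, $V$, and $\d$ have degrees $(-2,0)$, $(0,-2)$, and $(-1,-1)$. We set
\[
        A=\tfrac12(\gr_U-\gr_V)
        \qquad\text{and}\qquad
        \delta=\tfrac12(\gr_U+\gr_V).
\]
Thus each of $U$, $V$, and $\d$ lowers $\delta$ by one.

\subsection*{Organization}
In Section~\ref{sec:boxes}, we relate boxes to the minimum-height invariant and show that the satellites above have no boxes. Section~\ref{sec:selfmaps} contains the algebraic result on self-maps. In Section~\ref{sec:twisting}, we study the maps induced by twisting along a crossing circle. Section~\ref{sec:proofs} proves the results stated above.

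\section{Boxes and minimum height}\label{sec:boxes}

By a \emph{complex} we mean a finitely generated free bigraded chain complex over $\F[U,V]$, with degrees as above. A complex $C$ is \emph{reduced} if $\d C\subset(U,V)C$. Every complex is homotopy equivalent to a reduced one, and we always use a reduced model for $\CFK(K)$. For a reduced complex, put $\widehat C=C/(U,V)C$. When $C=\CFK(K)$, this is $\HFKhat(K)$.

The linear part of the differential defines two maps $\Phi,\Psi\colon\widehat C\to\widehat C$ by
\[
        \d x\equiv U\,\Phi x+V\,\Psi x \pmod{(U,V)^2C}.
\]
These are the basepoint maps of~\cite{Sarkar,Zemke-TQFT}. Both preserve $\delta$. The map $\Phi$ raises $A$ by one, and $\Psi$ lowers $A$ by one. The quadratic part of the equation $\d^2=0$ gives
\[
        \Phi^2=\Psi^2=0
        \qquad\text{and}\qquad
        \Phi\Psi=\Psi\Phi .
\]
The reduction modulo $(U,V)$ of any chain map commutes with $\Phi$ and $\Psi$.

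A \emph{box} is a complex $B$ with a homogeneous basis $e_0,e_1,e_2,e_3$ such that
\[
        \d e_0=Ue_1+Ve_2,\qquad \d e_1=Ve_3,\qquad \d e_2=Ue_3,\qquad \d e_3=0.
\]
The next lemma is a version of the splitting argument in the proof of~\cite[Proposition~3.1]{HP}.

\begin{lemma}\label{lem:box}
Let $C$ be a reduced complex with $\Phi\Psi\neq0$. Then $C$ has a box as a direct summand.
\end{lemma}

\begin{proof}
We first note that every homogeneous $x_0\in C$ is the image of $e_0$ under a homogeneous chain map $B\to C$. Indeed, write $\d x_0=Ux_1+Vx_2$ with $x_1$ and $x_2$ homogeneous. Then $U\d x_1=V\d x_2$. Since $C$ is free, there is a homogeneous $x_3$ with $\d x_1=Vx_3$ and $\d x_2=Ux_3$, and $\d x_3=0$ because $V\d x_3=0$. Thus $i(e_j)=x_j$ defines a chain map. In $\widehat C$ we have $x_3=\Psi\Phi x_0$.

Choose $x_0$ so that $x_3$ is nonzero in $\widehat C$. Then $x_3$ is part of a homogeneous basis of $C$, so there is a homogeneous $\xi$ in the dual complex $C^*$ with $\xi(x_3)=1$. The dual $B^*$ is a box in which $e_3^*$ plays the role of $e_0$. By the first paragraph, there is a chain map $B^*\to C^*$ sending $e_3^*$ to $\xi$. Let $r\colon C\to B$ be its dual.

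The coefficient of $e_3$ in $ri(e_3)$ is $1$, so $ri$ preserves gradings. On $\widehat B$, the map $ri$ commutes with $\Phi$ and $\Psi$ and is nonzero on $e_3$. Every nonzero subspace of $\widehat B$ that is preserved by $\Phi$ and $\Psi$ contains $e_3$, so $ri$ is injective on $\widehat B$. By Nakayama's lemma, $ri$ is an automorphism of $B$. Hence $i(B)$ is a direct summand of $C$.
\end{proof}

We now recall the height invariant. Hanselman, Rasmussen, and Watson~\cite{HRW} associate to $K$ a collection $\gamma(K)$ of decorated immersed curves, which carries the same information as $\CFK(K)/(UV)$; see also~\cite[Section~2]{HLP}. We draw these curves in a cylinder with one vertical column of pegs, or lift them to the plane, where the pegs form a lattice. When the curves are pulled tight, their intersections with the line through the pegs give a basis of $\HFKhat(K)$, each point lying at the height given by its Alexander grading. Exactly one component is homologically essential. All other components lie in a thin neighborhood of the column of pegs.

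The \emph{height} of a component is the difference between the largest and smallest Alexander gradings of its intersection points. Following~\cite{HP}, let $\mh(K)$ be the least height of an inessential component, with $\mh(K)=0$ if there is none. Every inessential component has height at least two~\cite[Remark~2.1]{HP}.

A box summand of $\CFK(K)$ gives an inessential component of $\gamma(K)$, namely a figure-eight curve around two vertically adjacent pegs. Its four generators lie in Alexander gradings $s-1$, $s$, $s$, and $s+1$ for some $s$, so it has height two. This proves the following.

\begin{lemma}\label{lem:mh}
If $\CFK(K)$ has a box summand, then $\mh(K)=2$. \qed
\end{lemma}

\begin{proposition}\label{prop:nobox}
Let $J$ be a knot, and let $p>1$.
\begin{enumerate}
\item We have $\mh(J_{p,q})\neq2$.
\item If $P$ is a $1$-bridge braid pattern with winding number $p$, then $\CFK(P(J))$ has no box summand.
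\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is due to Hom and Park. By the cabling theorem of Hanselman and Watson~\cite[Theorem~1]{HW}, if $\gamma(J)$ has no inessential component, then neither does $\gamma(J_{p,q})$. Otherwise, \cite[Proposition~2.5]{HP} gives
\[
        \mh(J_{p,q})=p\cdot\mh(J)-p+1\geq p+1\geq 3 .
\]

For the second statement, we apply the same stretching argument to the theorem of Chen and Hanselman~\cite[Theorem~1.3]{CH}. It says that the lift of $\gamma(P(J))$ to the plane is homotopic to the image of the lift of $\gamma(J)$ under a diffeomorphism $h$ that preserves the lattice of pegs. As for cables, $h$ merges $p$ consecutive columns of pegs into one column and stretches vertically by a factor of $p$. In particular, two pegs at distance $d$ in one column are sent to two pegs at distance $pd$ in one column.

Suppose that $\CFK(P(J))$ has a box summand. The corresponding closed curve in the plane has nonzero winding number about exactly two pegs, and these are vertically adjacent. Its preimage under $h$ is a closed curve, so it is a lift of an inessential component of $\gamma(J)$. Such a lift winds only around pegs of a single column. The distance between the two adjacent pegs is therefore a multiple of $p$, which is a contradiction.
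\end{proof}

\section{Self-maps of knot Floer complexes}\label{sec:selfmaps}

The zero map on a box is not invertible, although its kernels on $H_*(B/V)$ and $H_*(B/U)$ are annihilated by $U$ and $V$, respectively. We show that this behavior requires a box.

\begin{proposition}\label{prop:selfmap}
Let $C$ be a reduced complex with no box summand, and let $\varphi\colon C\to C$ be a grading-preserving chain map. Suppose that
\begin{enumerate}
\item $U$ annihilates the kernel of $\varphi_*$ on $H_*(C/V)$, and
\item $V$ annihilates the kernel of $\varphi_*$ on $H_*(C/U)$.
\end{enumerate}
Then $\varphi$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:box}, we have $\Phi\Psi=0$. Since $C$ is finitely generated and is finite in each bigrading, it has only finitely many grading-preserving endomorphisms. Hence $\varphi^m$ is idempotent for some $m\geq1$. Let
\[
        N=\ker\varphi^m .
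\]
This is a direct summand of $C$, so it is a reduced complex. It is preserved by $\varphi$, and $\varphi$ is nilpotent on it. If $N=0$, then $\varphi^m$ is the identity and we are done. Suppose that $N\neq0$.

Let $d$ be the largest $\delta$-grading in which $N$ is nonzero, and let $T\subset N$ be the part in that grading. Since $U$ and $V$ lower $\delta$, the space $T$ maps isomorphically onto the part of $\widehat N$ in $\delta$-grading $d$. We may therefore regard $\Phi$, $\Psi$, and $\varphi$ as commuting endomorphisms of $T$. For $x\in T$, the element $\d x$ lies in $(U,V)N$ and in $\delta$-grading $d-1$, so it lies in $UT+VT$. Thus, with no higher-order terms,
\begin{equation}\label{eq:linear}
        \d x=U\,\Phi x+V\,\Psi x .
\end{equation}

We claim that, for $x\in T$,
\begin{align}
        \varphi x=0\ \text{ and }\ \Phi x=0 &\quad\Longrightarrow\quad x\in\Phi(T), \label{eq:horizontal}\\
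        \varphi x=0\ \text{ and }\ \Psi x=0 &\quad\Longrightarrow\quad x\in\Psi(T). \label{eq:vertical}
\end{align}
Suppose that $\varphi x=\Phi x=0$. By~\eqref{eq:linear}, the element $x$ is a cycle in $C/V$, and its class lies in the kernel of $\varphi_*$. By the first hypothesis, $Ux\equiv\d y\pmod V$ for some $y\in C$. After projecting to $N$ and taking the part in $\delta$-grading $d$, we may assume that $y\in T$. Then~\eqref{eq:linear} gives $x=\Phi y$. This proves~\eqref{eq:horizontal}, and~\eqref{eq:vertical} follows from the second hypothesis in the same way.

We now combine these horizontal and vertical arrows. Let
\[
        S=\{x\in T\mid \Phi x=\Psi x=0\}.
\]
This subspace is graded by $A$ and preserved by $\varphi$. It is nonzero because $\Phi$ and $\Psi$ are commuting nilpotent maps. Let $a$ be the least Alexander grading in which $S$ is nonzero. Since $\varphi$ is nilpotent on $S$, there is a nonzero $x\in S$ with $A(x)=a$ and $\varphi x=0$. By~\eqref{eq:horizontal}, we can write
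\[
        x=\Phi y,\qquad y\in T,\qquad A(y)=a-1 .
\]
The element $\Psi y$ lies in $S$, because $\Phi\Psi=\Psi^2=0$. It has Alexander grading $a-2$, so $\Psi y=0$. Next,
\[
        \Phi(\varphi y)=\varphi x=0
        \qquad\text{and}\qquad
        \Psi(\varphi y)=\varphi(\Psi y)=0 .
\]
So $\varphi y$ lies in $S$ and has Alexander grading $a-1$, which forces $\varphi y=0$. By~\eqref{eq:vertical}, we have $y=\Psi y'$ for some $y'\in T$. But then $x=\Phi\Psi y'=0$, a contradiction.
\end{proof}

\section{Twisting along a crossing circle}\label{sec:twisting}

Fix a knot $K$ and a crossing disk $D$ with boundary $c$. Choose an arc $\alpha\subset\operatorname{int}D$ joining the two points of $K\cap D$, and a collar $D\times[-1,1]$ that meets $K$ in $\d\alpha\times[-1,1]$. The oriented resolution $L$ is obtained from $K$ by surgery along the band
\[
        b=\alpha\times[-1,1],
\]
which replaces $\d\alpha\times[-1,1]$ with $\alpha\times\{\pm1\}$. In particular, $L$ is disjoint from $D\times(-1,1)$. Place the basepoints $w$ and $z$ close together on $K$, outside the collar.

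\subsection{The twisting maps}
For $i\geq0$, the knot $K_i$ is obtained from $K$ by $(-1)$-surgery on $i$ parallel copies of $c$. Attaching a $(-1)$-framed $2$-handle along one more copy gives a cobordism
\[
        W_i\colon(S^3,K_i)\to(S^3,K_{i+1}),
\]
in which the surface is the product annulus. Let $E$ generate $H_2(W_i)\cong\Z$, and let $\s_k$ be the $\mathrm{Spin}^c$ structure with $\langle c_1(\s_k),E\rangle=2k+1$.

We use Zemke's link Floer TQFT~\cite{Zemke-TQFT}. A link cobordism is \emph{decorated} by dividing its surface along arcs into a $w$-region and a $z$-region. A decorated cobordism with a $\mathrm{Spin}^c$ structure induces an $\F[U,V]$-linear chain map. Up to homotopy, these maps are invariant under diffeomorphism and satisfy a composition law. For a $2$-handle attachment with the product decoration, the map is the usual count of holomorphic triangles. We need two further properties.

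\begin{itemize}
\item \emph{Blow-ups.} Blowing up a point off the surface does not change the map, provided that $c_1$ evaluates to $\pm1$ on the exceptional sphere. This is the blow-up formula~\cite[Theorem~3.7]{OS-triangles}, whose proof is a triangle count in a genus one summand away from the link.
\item \emph{Tubes.} For a surface in $S^3\times[0,1]$, attaching a tube with both feet in the $w$-region multiplies the map on $H_*(\CFK/V)$ by $U$. Attaching a tube with both feet in the $z$-region multiplies the map on $H_*(\CFK/U)$ by $V$. See~\cite[Lemma~3.1]{JMZ} and the discussion following it.
\end{itemize}

Let $F_{i,k}\colon\CFK(K_i)\to\CFK(K_{i+1})$ be the map induced by $(W_i,\s_k)$ with the product decoration. Since $c$ has linking number zero with $K_i$, the annulus has intersection number zero with $E$. The grading formula of~\cite{Zemke-gradings} shows that $F_{i,k}$ changes both $\gr_U$ and $\gr_V$ by
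\begin{equation}\label{eq:degree}
        \frac{c_1(\s_k)^2+1}{4}=-k(k+1).
\end{equation}
For $n\geq1$, we therefore have a grading-preserving chain map
\[
        f_n=F_{n-1,0}\circ\dots\circ F_{0,0}\colon\CFK(K)\to\CFK(K_n).
\]

\begin{proposition}\label{prop:kernel}
The kernel of $(f_n)_*$ on $H_*(\CFK(K)/V)$ is annihilated by $U$, and its kernel on $H_*(\CFK(K)/U)$ is annihilated by $V$.
\end{proposition}

\begin{proof}
Let $W=W_{n-1}\circ\dots\circ W_0$. Its $2$-handles are attached along circles $c_j=c\times\{t_j\}$ with distinct $t_j\in(-1,1)$. These circles miss the band $b$, so $b$ survives to the outgoing boundary of $W$ as a band attached to $K_n$. Surgery on $K_n$ along this band gives the image of $L$. The circles $c_j$ bound the disjoint disks $D\times\{t_j\}$ in the complement of $L$, so blowing them down identifies this image with $L$ itself.

Let $G$ be the cobordism from $K_n$ to $K$ that consists of this saddle from $K_n$ to $L$, followed by the reverse of the saddle from $K$ to $L$. Let $G'$ be the cobordism from $K$ to $K$ that consists of the saddle from $K$ to $L$ followed by its reverse. Then $G'$ is the product annulus with one tube attached, and both feet of the tube lie over the collar $D\times[-1,1]$.

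In $G\circ W$, the $2$-handles and the first saddle are attached along disjoint sets, so we may attach the saddle first. The $2$-handles are then attached along a $(-1)$-framed unlink that is split from $L$. Hence $G\circ W$ is diffeomorphic to $G'$ blown up at $n$ points off the surface.

All of these operations take place away from the short arc of $K$ between $w$ and $z$. Decorate $W$, $G$, and $G'$ so that the $z$-region is a thin vertical strip containing the basepoint $z$. On $W$, this is the product decoration. On $G'$, both feet of the tube lie in the $w$-region. By the composition law and the two properties above,
\[
        (F_G)_*\circ(f_n)_*=(F_{G'})_*=U
        \qquad\text{on } H_*(\CFK(K)/V).
\]
This proves the first statement. For the second, take the $w$-region to be a thin vertical strip instead. The resulting decoration of $W$ is isotopic to the previous one, so it still induces $f_n$, while the feet of the tube now lie in the $z$-region.
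\end{proof}

\subsection{Two exact triangles}
Let $Y=S^3_0(c)\cong S^1\times S^2$, and let $\kappa\subset Y$ be the image of $K$. This is a null-homologous knot. A meridian $\eta$ of $c$ generates $H_1(Y)$. Let $\Lambda=\F((t))$, and let $\tHFK(Y,\kappa;\Lambda)$ be knot Floer homology with coefficients twisted by $\eta$, as in~\cite[Section~2]{Ni}. We write $\widehat F_{i,k}$ and $\widehat f_n$ for the maps induced on $\HFKhat$.

We use two surgery exact triangles. The first is the integer surgery triangle~\cite[Theorem~3.1]{OS-integer}, applied to the slopes $-1$ and $+1$ on the crossing circle of $K_i$:
\begin{equation}\label{eq:double}
        \cdots\to\HFKhat(K_{i+1})\to\HFKhat(K_{i-1})\to\HFKhat(K_i)^{\oplus2}\to\cdots .
\end{equation}
The second is the surgery triangle with coefficients twisted by $\eta$; see~\cite{AP} and~\cite[Proposition~3.1]{Ni}:
\begin{equation}\label{eq:twisted}
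        \cdots\to\HFKhat(K)\otimes\Lambda\xrightarrow{\ \underline F\ }\HFKhat(K_1)\otimes\Lambda\to\tHFK(Y,\kappa;\Lambda)\to\cdots .
\end{equation}
The first two terms of~\eqref{eq:twisted} are untwisted because $\eta$ is null-homologous there. The map $\underline F$ is the map of $W_0$ twisted by the annulus $\eta\times[0,1]$. This annulus meets $E$ algebraically once, so for a suitable orientation of $\eta$, and up to a unit,
\begin{equation}\label{eq:sum}
        \underline F=\sum_{k\in\Z}t^k\,\widehat F_{0,k}.
\end{equation}
The sum is finite by~\eqref{eq:degree}.

\begin{remark}
The references state these triangles for closed $3$-manifolds. They hold for $\HFKhat$ for the same reason as the ordinary surgery triangle~\cite[Theorem~8.2]{OS-knots}. Choose a Heegaard multi-diagram in which the three fillings of $c$ are given by attaching systems $\boldsymbol\beta$, $\boldsymbol\gamma$, and $\boldsymbol\delta$, and in which $w$ and $z$ are joined by an arc missing all three systems. Every polygon with boundary on these systems has the same multiplicity at $w$ and at $z$. Hence the model computations that prove exactness are unchanged when both basepoints are blocked.
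\end{remark}

\subsection{Detecting a split resolution}
The third term of~\eqref{eq:twisted} can vanish only if $L$ is split:

\begin{lemma}\label{lem:nonvanishing}
If $L$ is not split, then $\tHFK(Y,\kappa;\Lambda)\neq0$.
\end{lemma}

\begin{proof}
The disk $D$ caps off to a sphere in $Y$ that meets $\kappa$ twice. Cutting $Y$ along this sphere gives $S^3$ with two balls removed, and $\kappa$ becomes $L$ with one trivial arc removed from each component. Thus the exterior of $\kappa$ is obtained from the exterior $X_L$ of $L$ by identifying two meridional annuli in $\d X_L$. These annuli are incompressible, since meridians are nonzero in $H_1(X_L)$. The manifold $X_L$ is irreducible because $L$ is not split. It follows that the exterior of $\kappa$ is irreducible.

Ni~\cite[Theorem~3.8]{Ni} proved the following. For a null-homologous knot with irreducible complement in a closed $3$-manifold $Y$, there is a nonempty open set of classes in $H_1(Y;\R)$ for which the twisted group $\tHFK$ is nonzero. His coefficients are a Novikov field of characteristic zero. In our case $H_1(Y;\R)=\R$, and for every nonzero class the twisted complex is obtained from a single finitely generated free complex over $\Z[t^{\pm1}]$ by extending scalars through $\Q(t)$. So this complex has nonzero homology over $\Q(t)$. The rank of its differential cannot increase under reduction modulo two. Hence it also has nonzero homology over $\F(t)$, and therefore over $\Lambda$.
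\end{proof}

\begin{proposition}\label{prop:iso}
Suppose that $\widehat f_n\colon\HFKhat(K)\to\HFKhat(K_n)$ is an isomorphism for some $n\geq1$. Then $L$ is split.
\end{proposition}

\begin{proof}
Let $r_i=\dim\HFKhat(K_i)$. Since $\widehat f_n$ is injective, so is its first factor $\widehat F_{0,0}$. Hence $r_1\geq r_0$. The triangle~\eqref{eq:double} gives $2r_i\leq r_{i-1}+r_{i+1}$, so the differences $r_{i+1}-r_i$ are nondecreasing in $i$. Therefore
\[
        0=r_n-r_0\geq n(r_1-r_0)\geq0 .
\]
Thus $r_1=r_0$, and $\widehat F_{0,0}$ is a grading-preserving isomorphism.

By~\eqref{eq:degree}, the terms of~\eqref{eq:sum} with $k\neq0,-1$ strictly lower $\gr_U$. So $\underline F$ is block triangular with respect to $\gr_U$, with block diagonal part
\[
        \widehat F_{0,0}+t^{-1}\widehat F_{0,-1}.
\]
The determinant of this map is a polynomial in $t^{-1}$ whose constant term is $\det\widehat F_{0,0}\neq0$. Hence $\underline F$ is an isomorphism. The triangle~\eqref{eq:twisted} now gives $\tHFK(Y,\kappa;\Lambda)=0$, and $L$ is split by Lemma~\ref{lem:nonvanishing}.
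\end{proof}

\section{Cosmetic crossing changes}\label{sec:proofs}

We now assemble the proofs, starting with Theorem~\ref{thm:split}.

\begin{reptheorem}{thm:split}
Let $K$ be a knot such that $\CFK(K)$ has no box summand. Suppose that, for some $n\neq0$, there is a grading-preserving homotopy equivalence
\[
        \CFK(K_n)\simeq\CFK(K).
\]
Then $L$ is split.
\end{reptheorem}

\begin{proof}
Homotopy equivalent reduced complexes are isomorphic, so $\CFK(K_n)$ has no box summand either. Moreover, $K$ is obtained from $K_n$ by $-n$ twists along the same crossing circle, with the same resolution $L$. After exchanging $K$ and $K_n$ if necessary, we may assume that $n\geq1$.

Compose $f_n$ with the given equivalence to obtain a grading-preserving chain map $\varphi$ from $\CFK(K)$ to itself. By Proposition~\ref{prop:kernel}, it satisfies both hypotheses of Proposition~\ref{prop:selfmap}. Hence $\varphi$ is an isomorphism, and so is $\widehat f_n$. Proposition~\ref{prop:iso} shows that $L$ is split.
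\end{proof}

The split case is covered by the following theorem of Wang, which he proved using Khovanov homology.

\begin{theorem}[{\cite{Wang}}]\label{thm:wang}
Let $K$ be a band sum of a split two-component link. Suppose that the band is nontrivial, meaning that no splitting sphere meets it in a single cocore arc. Then the knots obtained by adding $n$ full twists to the band, for $n\in\Z$, are pairwise distinct.
\end{theorem}

\begin{corollary}\label{cor:nobox}
If $\CFK(K)$ has no box summand, then Conjecture~\ref{conj:cosmetic} holds for $K$.
\end{corollary}

\begin{proof}
Suppose that $K_n$ is isotopic to $K$ for some $n\neq0$. By Theorem~\ref{thm:split}, the link $L$ is split. The knot $K$ is the band sum of $L$ along $b$, and $K_n$ is obtained by adding $n$ full twists to $b$. By Theorem~\ref{thm:wang}, some splitting sphere for $L$ meets $b$ in a single cocore arc. The boundary of a small neighborhood of this arc in the sphere is isotopic to $c$ in $S^3\smallsetminus K$. The complementary disk in the sphere is disjoint from $K$. Hence $c$ is nugatory.
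\end{proof}

The remaining statements now follow quickly.

\begin{reptheorem}{thm:mh}
Suppose that $K$ is a knot with $\mh(K)\neq2$. Then Conjecture~\ref{conj:cosmetic} holds for $K$.
\end{reptheorem}

\begin{proof}
By Lemma~\ref{lem:mh}, the complex $\CFK(K)$ has no box summand, so Corollary~\ref{cor:nobox} applies.
\end{proof}

\begin{reptheorem}{thm:cable}
Let $J$ be a knot, and let $p>1$. Then Conjecture~\ref{conj:cosmetic} holds for $J_{p,q}$.
\end{reptheorem}

\begin{proof}
By Proposition~\ref{prop:nobox}(1), we have $\mh(J_{p,q})\neq2$, so Theorem~\ref{thm:mh} applies.
\end{proof}

\begin{repcorollary}{cor:braid}
Let $J$ be a knot, and let $P$ be a $1$-bridge braid pattern with winding number $p>1$. Then Conjecture~\ref{conj:cosmetic} holds for $P(J)$.
\end{repcorollary}

\begin{proof}
Combine Proposition~\ref{prop:nobox}(2) with Corollary~\ref{cor:nobox}.
\end{proof}

\begin{repcorollary}{cor:JSJ}
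If Conjecture~\ref{conj:cosmetic} fails in order one, then it fails for a prime knot whose exterior has a hyperbolic outermost JSJ piece.
\end{repcorollary}

\begin{proof}
The unknot satisfies the conjecture, and Torisu~\cite{Torisu} showed that a connected sum of knots satisfying it also satisfies it. So if there is a counterexample, then there is a prime one. The outermost JSJ piece of the exterior of a prime knot is a torus knot exterior, a cable space, or a hyperbolic manifold; see~\cite{Budney}. In the first two cases the knot is $J_{p,q}$ for some knot $J$, possibly trivial, and some $p>1$. These cases are excluded by Theorem~\ref{thm:cable}.
\end{proof}

\begin{thebibliography}{BFKP12}

\bibitem[AE20]{AE} A.~Alishahi and E.~Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. \textbf{24} (2020).

\bibitem[AP10]{AP} Y.~Ai and T.~Peters, \emph{A twisted Floer homology and torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010).

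\bibitem[Bal15]{Balm} C.~J.~Balm, \emph{Generalized crossing changes in satellite knots}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem[BFKP12]{BFKP} C.~Balm, S.~Friedl, E.~Kalfagianni, and M.~Powell, \emph{Cosmetic crossings and Seifert matrices}, Comm. Anal. Geom. \textbf{20} (2012).

\bibitem[BK16]{BK} C.~J.~Balm and E.~Kalfagianni, \emph{Knots without cosmetic crossings}, Topology Appl. \textbf{207} (2016).

\bibitem[Bon23]{Boninger} J.~Boninger, \emph{On the cosmetic crossing conjecture for special alternating links}, arXiv:2302.12236.

\bibitem[Bud06]{Budney} R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. (2) \textbf{52} (2006).

\bibitem[CH23]{CH} W.~Chen and J.~Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[HLP22]{HLP} J.~Hom, T.~Lidman, and J.~Park, \emph{Unknotting number and cabling}, arXiv:2206.04196.

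\bibitem[HP26]{HP} J.~Hom and J.~Park, \emph{Ribbon concordance and cabling}, arXiv:2608.06625.

\bibitem[HRW24]{HRW} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[HW23]{HW} J.~Hanselman and L.~Watson, \emph{Cabling in terms of immersed curves}, Geom. Topol. \textbf{27} (2023).

\bibitem[Ito21]{Ito} T.~Ito, \emph{Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial}, arXiv:2102.09116.

\bibitem[JMZ20]{JMZ} A.~Juh\'asz, M.~Miller, and I.~Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. \textbf{13} (2020).

\bibitem[Kal12]{Kalfagianni} E.~Kalfagianni, \emph{Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. \textbf{669} (2012).

\bibitem[Kir97]{Kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

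\bibitem[Krc15]{Krcatovich} D.~Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. \textbf{194} (2015).

\bibitem[Lee26]{Lee} S.-J.~Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem[LM17]{LM} T.~Lidman and A.~H.~Moore, \emph{Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[LS22]{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology also detects split links}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Ni13]{Ni} Y.~Ni, \emph{Non-separating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:0902.4034.

\bibitem[OS04]{OS-knots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS06]{OS-triangles} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

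\bibitem[OS08]{OS-integer} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Ras03]{Rasmussen} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sar15]{Sarkar} S.~Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[ST89]{ST} M.~Scharlemann and A.~Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989).

\bibitem[Tor99]{Torisu} I.~Torisu, \emph{On nugatory crossings for knots}, Topology Appl. \textbf{92} (1999).

\bibitem[Wan21]{Wang-split} J.~Wang, \emph{Link Floer homology also detects split links}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem[Wan22]{Wang} J.~Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. \textbf{26} (2022).

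\bibitem[Zem19a]{Zemke-TQFT} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019).

\bibitem[Zem19b]{Zemke-gradings} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019).

\end{thebibliography}

\end{document}
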